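\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\un}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\AAA}{\mathcal A}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Exact controllability in a constant magnetic field]{Thick sets, Landau levels and exact controllability of the Schr\"odinger equation in a constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the planar Schr\"odinger equation with a constant magnetic field is exactly controllable through a bounded uniformly continuous weight if and only if this weight is bounded away from zero on a thick set. It is exactly controllable from a periodic measurable set if and only if this set has positive measure. For arbitrary measurable sets, thickness is equivalent to exact controllability with a logarithmic loss of regularity. The main step is a Logvinenko--Sereda inequality for the $n$-th Landau level. Its constant is a power of $\log n$ on any thick set, instead of the known bound $e^{C\sqrt n}$, and is independent of $n$ on any $\delta$-neighborhood of such a set.
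\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the geometry of the sets from which a charged quantum particle in a constant magnetic field can be controlled. Given $B>0$, the Landau Hamiltonian is the selfadjoint operator
$$H=\Big(-i\partial_{x_1}+\frac B2x_2\Big)^2+\Big(-i\partial_{x_2}-\frac B2x_1\Big)^2$$
on $L^2(\R^2)$. This space is the orthogonal sum of the Landau levels $\LL_n=\ker(H-B(2n+1))$, $n\geq0$, which are all infinite dimensional. We use the following notion of control.

\begin{definition}[Exact controllability]
Let $a\in L^\infty(\R^2)$ be nonnegative. The equation
\begin{equation}\label{eq}
(\partial_t+iH)y(t,x)=a(x)v(t,x),\qquad y|_{t=0}=y_0,
\end{equation}
is exactly controllable in time $T>0$ if for all $y_0,y_T\in L^2(\R^2)$, some control $v\in L^2((0,T)\times\R^2)$ gives $y(T)=y_T$. When $a=\un_\omega$, we speak of controllability from $\omega$.
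\end{definition}

By duality \cite{Coron}, this property amounts to the observability estimate $\|g\|^2\leq C\int_0^T\|ae^{itH}g\|^2dt$. If $g=\sum_nF_n$ with $F_n\in\LL_n$, Parseval's formula in time gives
\begin{equation}\label{parseval}
\int_0^{\pi/B}\|ae^{itH}g\|^2_{L^2(\R^2)}\,dt=\frac\pi B\sum_{n\geq0}\|aF_n\|^2_{L^2(\R^2)}.
\end{equation}
Conversely, the observability estimate can be tested on eigenfunctions. This proves the following instance of the Hautus test \cite[Corollary~2.18]{Miller}.

\begin{proposition}[Hautus test]\label{hautus}
If \eqref{eq} is exactly controllable in some time, then
\begin{equation}\label{ht}
\exists C>0,\ \forall n\geq0,\ \forall F\in\LL_n,\qquad \|F\|_{L^2(\R^2)}\leq C\|aF\|_{L^2(\R^2)}.
\end{equation}
If \eqref{ht} holds, then \eqref{eq} is exactly controllable in any time $T\geq\pi/B$.
\end{proposition}

Martin and Pravda-Starov \cite{MPS} use this reduction, with the asymptotics of Hermite functions, for the one-dimensional harmonic oscillator; see also \cite{HWW}. The eigenvalues are simple in that case. Here, \eqref{ht} is a sequence of uncertainty principles on infinite dimensional spaces. For each fixed $n$, the relevant geometric notion is thickness.

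\begin{definition}[Thick sets]
A measurable set $\omega\subset\R^2$ is $\gamma$-thick at scale $\ell$ if $|\omega\cap(x+[0,\ell]^2)|\geq\gamma\ell^2$ for all $x\in\R^2$. It is thick if this holds for some $\gamma,\ell>0$.
\end{definition}

The norms of $L^2(\omega)$ and $L^2(\R^2)$ are equivalent on $\LL_0$ exactly when $\omega$ is thick \cite{JPR,OC}. For higher levels, periodic sets with nonempty interior are treated by Combes, Hislop, Klopp and Raikov \cite{CHKR}, and thick sets by Jaming and Speckbacher \cite{JS}, with constants depending on $n$. The best dependence on $n$ that we know of comes from the next result, which is extended to higher dimensions in \cite{OT}.

\begin{theorem}[Pfeiffer and T\"aufer \cite{PT}]
There is a universal constant $C$ such that, if $\omega$ is $\gamma$-thick at scale $\ell$ and $F$ is in the range of $\un_{(-\infty,E]}(H)$, then
$$\|F\|_{L^2(\R^2)}\leq(C/\gamma)^{C(1+\ell\sqrt E+\ell^2B)}\|F\|_{L^2(\omega)}.$$
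\end{theorem}

On $\LL_n$, this constant is $e^{C\sqrt n}$. It is good enough for the magnetic heat equation, but is far from \eqref{ht}. A propagation argument based on geometric control is not available either, since a thick set may avoid cyclotron orbits of arbitrarily large radius.

Similar difficulties are known without magnetic field. Green and Kleinhenz \cite[Question~1]{GK} ask whether thickness suffices to observe the free Schr\"odinger equation through a uniformly continuous weight. For spectra in annuli, Green, Jaye and Mitkovski \cite{GJM} prove a uniform inequality on neighborhoods of sets with geometric control, and ask whether the neighborhood is needed; see also \cite{JaS}.

We answer the magnetic version of the first question: for uniformly continuous weights, thickness is necessary and sufficient (Corollary~\ref{control}). The same corollary settles the case of periodic measurable sets, with no condition on the magnetic flux. For an arbitrary thick set, we replace $e^{C\sqrt n}$ by a power of $\log n$ (Theorem~\ref{main}). We do not know whether this last loss can be removed.

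The proof rests on two facts. First, on every circle, a function of $\LL_n$ has the modulus of a function in the Hardy space of the disc, so that Jensen's inequality applies. Second, the densities of many pieces with distinct guiding centers oscillate in almost orthogonal ways, so that they cannot all avoid a thick set. We also borrow several classical ideas: C\'ordoba's $L^2$ overlap argument \cite{Cordoba}, the mechanism of velocity averaging \cite{GLPS}, the use of $L^4$ bounds for rough periodic sets \cite{Zygmund,BZ}, and the passage from a smoothing to a neighborhood as in \cite{GJM}.

\section{Statements of the main results}

\subsection{Logvinenko--Sereda inequalities for Landau levels}

We write $\omega_\delta=\{x:d(x,\omega)<\delta\}$.

\begin{theorem}\label{main}
Let $\omega\subset\R^2$ be $\gamma$-thick at scale $\ell$. There are $A,C>0$, depending only on $\gamma$, $\ell$ and $B$, such that for all $n\geq0$, $F\in\LL_n$ and $0<\delta\leq\frac12$,
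\begin{align}
\|F\|_{L^2(\R^2)}&\leq C\big(\log(n+2)\big)^A\|F\|_{L^2(\omega)},\label{m1}\\
\|F\|_{L^2(\R^2)}&\leq C\big(\log(1/\delta)\big)^A\|F\|_{L^2(\omega_\delta)}.\label{m2}
\end{align}
\end{theorem}

A dilation reduces all our statements to $B=2$, and we assume this in the proofs. Both estimates come from a single one, in which $\un_\omega$ is convolved with the Gaussian $G_\sigma(x)=\pi^{-1}\sigma^2e^{-\sigma^2|x|^2}$.

\begin{proposition}\label{smooth}
Let $B=2$ and let $\omega$ be $\gamma$-thick at scale $\ell$. There are $A,c>0$, depending only on $\gamma$ and $\ell$, such that
$$\forall n\geq0,\ \forall F\in\LL_n,\ \forall\sigma\geq2,\qquad\int_{\R^2}(\un_\omega*G_\sigma)|F|^2dx\geq c(\log\sigma)^{-A}\int_{\R^2}|F|^2dx.$$
\end{proposition}

Proposition~\ref{smooth} is proved in Section~\ref{s3}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\|F\|_{L^2}=1$. The diamagnetic inequality gives $\|\nabla|F|^2\|_{L^1}\leq2\langle HF,F\rangle^{1/2}$. For $\sigma\geq n+1$, it follows that
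$$\big\||F|^2*G_\sigma-|F|^2\big\|_{L^1}\leq C\sigma^{-1}\sqrt{n+1}\leq C\sigma^{-1/2}.$$
With $\sigma=C_1(n+2)$ and $C_1$ large, this is at most $\frac c2(\log\sigma)^{-A}$, and \eqref{m1} follows. Next, $\un_\omega*G_\sigma\leq\un_{\omega_\delta}+e^{-\sigma^2\delta^2}$. With $\sigma=C_1\delta^{-2}$, the last term is at most $e^{-\sigma}$ and is absorbed in the same way. This gives \eqref{m2}.
\end{proof}

For periodic sets, neither a loss nor a neighborhood is needed.

\begin{theorem}\label{periodic}
Let $\omega$ be a measurable set which is invariant under a lattice of $\R^2$ and has density $d>0$. Then
$$\lim_{n\to\infty}\ \sup_{F\in\LL_n,\ \|F\|_{L^2(\R^2)}=1}\big|\|F\|^2_{L^2(\omega)}-d\big|=0,$$
and \eqref{ht} holds with $a=\un_\omega$.
\end{theorem}

Theorem~\ref{periodic} is proved in Section~\ref{s4}.

\subsection{Exact controllability of the magnetic Schr\"odinger equation}

\begin{corollary}\label{control}
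Let $T\geq\pi/B$.
\begin{itemize}
\item[$(i)$] Let $a\geq0$ be bounded and uniformly continuous. Then \eqref{eq} is exactly controllable in time $T$ if and only if $\{a\geq\varepsilon\}$ is thick for some $\varepsilon>0$.
\item[$(ii)$] Let $\omega$ be measurable and invariant under a lattice. Then \eqref{eq} is exactly controllable from $\omega$ in time $T$ if and only if $|\omega|>0$.
\item[$(iii)$] A measurable set $\omega$ is thick if and only if, for some $A>0$, any two states in the domain of $(\log(2+H))^A$ can be joined in time $T$ by a control in $L^2((0,T)\times\omega)$.
\end{itemize}
\end{corollary}

\begin{proof}
By duality, the control property in $(iii)$ is equivalent to
$$\|(\log(2+H))^{-A}g\|_{L^2(\R^2)}^2\leq C\int_0^T\|e^{itH}g\|^2_{L^2(\omega)}dt.$$
For thick sets, this follows from \eqref{parseval} and \eqref{m1}. Sufficiency in $(ii)$ follows from Proposition~\ref{hautus} and Theorem~\ref{periodic}. In $(i)$, we have $a\geq\varepsilon/2$ on a $\delta$-neighborhood of $\{a\geq\varepsilon\}$, so \eqref{m2} gives \eqref{ht}.

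Conversely, each control property implies $\|F\|\leq C\|aF\|$ on $\LL_0$, with $a=\un_\omega$ in the last two cases. For every $w\in\R^2$, the space $\LL_0$ contains a function with $|F(x)|^2=e^{-|x-w|^2}$. Hence $\int a^2e^{-|x-w|^2}dx\geq c>0$ for all $w$. The regions $\{a<\varepsilon\}$ and $\{|x-w|>r\}$ contribute at most $c/2$ if $\varepsilon$ is small and $r$ is large. Since $a$ is bounded, $\{a\geq\varepsilon\}$ is thick.
\end{proof}

\section{Proof of Proposition~\ref{smooth}}\label{s3}

We identify $\R^2$ with $\C$ and assume, as we may, that $\omega$ is a Borel set. From now on, integrals, norms and measures of sets in $\C$ refer to Lebesgue measure divided by $\pi$. Convolution with $G_\sigma$ keeps its previous meaning. Discs are denoted by $D(u,r)$. Implicit constants depend only on $\gamma$ and $\ell$. We fix $n$ and set
$$R=\sqrt{n+1}.$$

\subsection{Landau levels and the Fock space}

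We recall some standard facts \cite{Folland,Vasilevski}. The Fock space $\mathcal F$ consists of the entire functions with $\|f\|^2=\int|f|^2e^{-|z|^2}dz<\infty$. It has the orthonormal basis $e_n=z^n/\sqrt{n!}$. The operators $W_wf(z)=e^{z\bar w-|w|^2/2}f(z-w)$ are unitary, satisfy $W_zW_w=e^{-i\im(z\bar w)}W_{z+w}$, and
\begin{equation}\label{moyal}
\int W_zKW_z^*\,dz=(\operatorname{tr}K)\,\mathrm{Id}
\end{equation}
weakly, for every trace class operator $K$. The map
\begin{equation}\label{Vn}
V_nf(z)=\langle f,W_ze_n\rangle=\frac{e^{-|z|^2/2}}{\sqrt{n!}}(\partial_z-\bar z)^nf(z)
\end{equation}
is unitary from $\mathcal F$ onto $\LL_n$. It follows from \eqref{moyal} that
\begin{equation}\label{FT}
\int|V_nf(z)|^2e^{-2i\im(\xi\bar z)}dz=\langle W_\xi f,f\rangle\,l_n(\xi),\qquad l_n(\xi)=\langle W_\xi e_n,e_n\rangle=e^{-|\xi|^2/2}L_n(|\xi|^2),
\end{equation}
where $L_n$ is the Laguerre polynomial. This Fourier transform is unitary for our measure. We have $|l_n|\leq1$. With $\nu=4n+2$ and $t=|\xi|^2$, the Plancherel--Rotach type bounds of \cite{AW} (see \cite[Lemma~1.5.3]{Th}) read
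\begin{equation}\label{laguerre}
l_n(\xi)^2\lesssim\begin{cases}(\nu t)^{-1/2},&0<t\leq\nu/2,\\ \nu^{-1/2}(\nu^{1/3}+|\nu-t|)^{-1/2},&\nu/2\leq t\leq3\nu/2,\\ e^{-ct},&t\geq3\nu/2.\end{cases}
\end{equation}

Let $k_u=W_u1$. The measure $d\mu_f=|V_0f(u)|^2du$ has mass $\|f\|^2$. The adjoint $V_0^*\alpha=\int\alpha(u)k_u\,du$ is a contraction from $L^2(\C)$ to $\mathcal F$, and $V_0^*V_0=\mathrm{Id}$. Moreover,
$$|V_nk_u(z)|^2=p_n(z-u),\qquad p_n(z)=e^{-|z|^2}|z|^{2n}/n!.$$
The probability density $p_n$ satisfies
\begin{equation}\label{pn}
p_n\lesssim R^{-1},\qquad p_n(z)\gtrsim R^{-1}e^{-2(|z|-\sqrt n)^2}\ \text{ if }|z|\geq\sqrt n,\qquad\int_{||z|-R|\geq t}p_n\lesssim e^{-ct^2}.
\end{equation}
The first two bounds follow from Stirling's formula and from $\partial_r^2\log p_n\geq-4$ for $r=|z|\geq\sqrt n$. The third is Gaussian concentration, since $|z|$ is distributed as the norm of a Gaussian vector in $\R^{2n+2}$ with covariance $\frac12\mathrm{Id}$. If $\alpha$ is supported in $Y$, and if $||z-u|-R|\geq t$ for all $z\in Z$ and $u\in Y$, the Cauchy--Schwarz inequality then gives
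\begin{equation}\label{tail}
\int_Z|V_nV_0^*\alpha|^2\lesssim|Y|\,\|\alpha\|_{L^2}^2\,e^{-ct^2}.
\end{equation}

\subsection{Gaussian localization and Jensen's inequality}

For $|q|\leq1$, let $\Gamma_qf(z)=f(qz)$ and $\Gamma_{w,q}=W_w\Gamma_qW_w^*$. For $0\leq q<1$, we define the Poisson average along the circles centered at $w$ by
$$P_{w,q}h(z)=\frac1{2\pi}\int_0^{2\pi}h\big(w+e^{i\varphi}(z-w)\big)\frac{1-q^2}{|e^{i\varphi}-q|^2}\,d\varphi.$$
This operator is symmetric and preserves integrals.

\begin{lemma}\label{gauss}
For $f\in\mathcal F$ and $0\leq q<1$, we have
\begin{gather}
|V_0\Gamma_{w,q}f(w+v)|^2=e^{-(1-q^2)|v|^2}|V_0f(w+qv)|^2,\label{husimi}\\
\log|V_n\Gamma_{w,q}f|^2\leq P_{w,q}\big(\log|V_nf|^2\big),\label{jensen}\\
(1-q^2)\int|V_n\Gamma_{w,q}f|^2\,dw=|V_nf|^2*G_\sigma,\qquad\sigma^2=\frac{1+q}{1-q}.\label{heat}
\end{gather}
\end{lemma}

\begin{proof}
Since $|V_nW_wf(z)|=|V_nf(z-w)|$, we may take $w=0$ in the first two statements. Then \eqref{husimi} is immediate. For fixed $z$, the function $q\mapsto V_n\Gamma_qf(z)$ is holomorphic in the unit disc and continuous on its closure. For $|q|=1$, we have $\Gamma_q^*W_z\Gamma_q=W_{qz}$, so that
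\begin{equation}\label{rot}
V_n\Gamma_qf(z)=q^nV_nf(qz).
\end{equation}
Thus \eqref{jensen} is the Poisson--Jensen inequality.

To prove \eqref{heat}, we may assume $q>0$ by continuity. Testing on the basis $(e_k)$ gives
\begin{equation}\label{wick}
\langle\Gamma_qf,f\rangle=q^{-1}\int e^{-(q^{-1}-1)|u|^2}d\mu_f(u).
\end{equation}
As $\langle\Gamma_qk_u,k_u\rangle=e^{-(1-q)|u|^2}$, we get
$$\operatorname{tr}(\Gamma_q\Gamma_{\xi,q})=q^{-1}\int e^{-(q^{-1}-1)|u-\xi|^2-(1-q)|u|^2}du=\frac{e^{-|\xi|^2/\sigma^2}}{1-q^2}.$$
Now $\Gamma_{w,q}W_\xi\Gamma_{w,q}=W_w(\Gamma_q\Gamma_{\xi,q})W_w^*W_\xi$. By \eqref{moyal} and \eqref{FT}, both sides of \eqref{heat} therefore have the Fourier transform $e^{-|\xi|^2/\sigma^2}\langle W_\xi f,f\rangle l_n(\xi)$.
\end{proof}

This reduces Proposition~\ref{smooth} to the case of localized functions.

\begin{proposition}\label{local}
There are $A,S_0>0$, depending only on $\gamma$ and $\ell$, with the following property. If $S\geq S_0$, $\|f\|=1$ and $\mu_f(D)\geq\frac12$ for some disc $D$ of radius $S$, then $\int_\omega|V_nf|^2\geq(\log S)^{-A}$.
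\end{proposition}

Let us admit this for the moment. Given $\sigma\geq2$ and any $f$ with $\|f\|=1$, take $q$ as in \eqref{heat}, and set $f_w=\Gamma_{w,q}f$ and $S=\max(S_0,2\sigma)$. Since $1-q^2\geq\sigma^{-2}$, formula \eqref{husimi} gives
$$(1-q^2)\int\|f_w\|^2dw=1,\qquad(1-q^2)\int\mu_{f_w}\big(\C\setminus D(w,S)\big)dw=e^{-(1-q^2)S^2}\leq\frac14.$$
The points $w$ with $\mu_{f_w}(D(w,S))\geq\frac12\|f_w\|^2$ thus account for at least half of the first integral. We apply Proposition~\ref{local} to these $f_w$ and use \eqref{heat}. This gives $\int(\un_\omega*G_\sigma)|V_nf|^2\geq\frac12(\log S)^{-A}$, which is Proposition~\ref{smooth}.

The rest of this section proves Proposition~\ref{local}. We set
$$\mu=\mu_f,\qquad L=\log S,\qquad K=L^{40},\qquad J=L^{70},$$
and take $S_0$ as large as needed. A quantity is called \emph{negligible} if it is $O(S^Ce^{-cL^2})$. It is then smaller than any fixed negative power of $S$.

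\subsection{Choice of a scale}

Let $r_*=2^{j_*}$ be the largest power of two not exceeding $\max(1,\min(S,R/L^2))$. Then $j_*\lesssim L$. For $0\leq i\leq j_*$, let $Q_i(u)$ be the dyadic square of side $2^i$ containing $u$, and let $Q_i^+(u)$ be the concentric disc of radius $4L2^i$. Define
$$\theta_i(u)=2^{-i}\mu(Q_i(u)),\qquad\Theta(u)=\max_{0\leq i\leq j_*}\theta_i(u),\qquad j(u)=\min\{i:\theta_i(u)\geq\Theta(u)/J\}.$$
Consider the points $u\in D$ such that
\begin{equation}\label{typical}
\mu(Q_0(u))\geq S^{-3}\quad\text{and}\quad\mu(Q_i^+(u))\leq L^4\mu(Q_i(u))\ \text{ for all }0\leq i\leq j_*.
\end{equation}
The first condition removes a mass $O(S^{-1})$. The second removes a mass $O(L^{-1})$, because the discs of each generation have overlap $O(L^2)$. On the remaining set, $S^{-3}\leq\Theta(u)\leq1$. By the pigeonhole principle, it has a subset $E$ with $\mu(E)\gtrsim L^{-2}$ on which $j(u)=j$ is constant and $\Theta\leq\Theta(u)<2\Theta$, for some $\Theta\geq S^{-3}$. We set
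$$s=2^j,\qquad\rho=Ls,\qquad\theta=\Theta/J.$$
Let $\QQ$ be the family of dyadic squares of side $s$ that meet $E$. It has $O(S^2)$ members and the following properties.

\begin{itemize}
\item[(Q1)] Each $Q\in\QQ$ satisfies $\theta s\leq\mu(Q)\leq2\Theta s$. In particular, $\#\QQ\leq(\theta s)^{-1}$.
\item[(Q2)] A dyadic square of side $r\in[s,r_*]$ contains at most $2Jr/s$ members of $\QQ$. Indeed, if it meets $E$, its mass is at most $2\Theta r$.
\item[(Q3)] The members of $\QQ$ are contained in disjoint dyadic squares $\Pi$, of sides $r_\Pi\in[s,r_*]$, with $\sum_\Pi r_\Pi\leq\Theta^{-1}$. Indeed, take the maximal ones among the squares $Q_i(u)$ with $u\in E$ and $\theta_i(u)=\Theta(u)$. They satisfy $\mu(\Pi)\geq\Theta r_\Pi$.
\item[(Q4)] If $u\in E$ and $i<j$, then $\mu(Q_i^+(u))\leq2L^4\theta\,2^i$. This follows from \eqref{typical} and the definition of $j(u)$.
\end{itemize}

\subsection{Localized pieces that meet the control set}

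To each $Q\in\QQ$ we attach a point $w_Q$ and a parameter $q$. If $j=0$, we take $q=0$ and a point $w_Q\in\overline Q$ where $|V_0f|$ is maximal. If $j\geq1$, we take $q=(1-s^{-2})^{1/2}$ and the center $w_Q$ of $Q$. We write
$$\psi_Q=\Gamma_{w_Q,q}f,\qquad P_Q=P_{w_Q,q},\qquad\AAA_Q=\{z:||z-w_Q|-R|\leq3\rho\}.$$

\begin{lemma}\label{pieces}
There are a constant $c_0=c_0(\gamma,\ell)>0$ and functions $h_Q\geq0$, supported in $\AAA_Q$, such that
\begin{itemize}
\item[$(a)$] $m:=\sum_Q\int h_Q\geq L^{-9}$;
\item[$(b)$] $\int h_Q^2\lesssim L^{140}\theta^2s/R$;
\item[$(c)$] $h_Q\leq2|V_n\psi_Q|^2+\varepsilon_Q$, where $\varepsilon_Q\geq0$ has negligible integral;
\item[$(d)$] $\sum_Q\int(P_Q\un_\omega)\,h_Q\geq c_0m$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $j=0$. Then $\psi_Q=V_0f(w_Q)k_{w_Q}$, and we take
$$h_Q=\mu(Q)\,p_n(\cdot-w_Q)\un_{\AAA_Q}\leq|V_n\psi_Q|^2.$$
Properties $(a)$ and $(b)$ follow from $\mu(E)\gtrsim L^{-2}$, (Q1) and \eqref{pn}. The annulus $\{\sqrt n\leq|z-w_Q|\leq\sqrt n+4\ell+4\}$ lies in $\AAA_Q$ and contains $\gtrsim R$ disjoint squares of side $\ell$ parallel to the axes. On it, $p_n(\cdot-w_Q)\gtrsim R^{-1}$. Thus $\int_\omega h_Q\gtrsim\mu(Q)$. As $P_Qh_Q=h_Q$, this gives $(d)$.

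Suppose now that $j\geq1$, so that $\rho\leq R/L$. When $Q$ is fixed, we omit it from the notation.

\smallskip
\emph{Step 1: definition of $h_Q$.} Let $\tau(u)=w+q(u-w)$. By \eqref{husimi}, $\mu_\psi(Y)\leq2\mu(\tau Y)$ for every Borel set $Y$, and $\mu_\psi(\C\setminus D(w,\rho))\leq2e^{-L^2}$. By (Q4) with $i=j-1$, and since $\theta\geq S^{-3}/J$,
\begin{equation}\label{mass}
\|\psi\|^2\lesssim L^4\theta s.
\end{equation}
We remove the points near which $\mu_\psi$ is too concentrated, by setting
$$G=\{u\in D(w,\rho):\ \mu_\psi(D(u,r))\leq K\theta r\text{ for all }r\geq1\},\qquad\alpha=\un_GV_0\psi,\qquad\chi=V_0^*\alpha.$$
Then $\int_{D(u,r)}|\alpha|^2\leq2K\theta r$ for all $u\in\C$ and $r\geq1$. By the Vitali lemma and \eqref{mass}, the set $D(w,\rho)\setminus G$ is covered by finitely many discs $D(u_i,5r_i)$ with
$$u_i\in D(w,\rho),\qquad r_i\geq1,\qquad\sum_ir_i\lesssim L^4s/K.$$

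Choose $1$-Lipschitz functions $\eta$ and $\eta_i$ with values in $[0,1]$ as follows. The function $\eta$ is radial about $w$, equals $1$ where $||z-w|-R|\leq2\rho$, and is supported in $\AAA_Q$. The function $\eta_i$ is radial about $u_i$, vanishes where $||z-u_i|-R|\leq5r_i+L$, and equals $1$ where $||z-u_i|-R|\geq5r_i+L+1$. We set
$$\zeta=\min(\eta,\eta_1,\eta_2,\dots),\qquad h_Q=\zeta\,|V_n\chi|^2.$$
Let $\partial_\varphi$ be the generator of the rotations about $w$. It differs from the generator of the rotations about $u_i$ by a constant vector field of length $|u_i-w|\leq\rho$. Hence
\begin{equation}\label{zeta}
|\nabla\zeta|\leq1,\qquad|\partial_\varphi\zeta|\leq\rho\qquad\text{almost everywhere.}
\end{equation}

We have $\psi-\chi=V_0^*(\un_{\C\setminus G}V_0\psi)$. The part coming from $\C\setminus D(w,\rho)$ has negligible norm. To the part coming from $D(w,\rho)\setminus G$, we apply \eqref{tail} with $t=L$. It follows that $\int\zeta|V_n(\psi-\chi)|^2$ is negligible, which proves $(c)$. Lemma~\ref{L4} and \eqref{mass} give
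\begin{equation}\label{chi4}
\int|V_n\chi|^4\lesssim L^{45}\theta^2s/R,
\end{equation}
which proves $(b)$.

\smallskip
\emph{Step 2: proof of $(a)$.} Let $Y=\tau^{-1}(E\cap Q)\subset D(w,s)$ and $\chi_0=V_0^*(\un_YV_0\psi)$. By \eqref{husimi},
$$\langle\psi,\chi_0\rangle=\mu_\psi(Y)\gtrsim\mu(E\cap Q).$$
We have $\mu_\psi(Y\cap D(u,r))\lesssim L^4\theta r$ for all $u$ and $r\geq1$. This follows from (Q4) if $r\leq s/2$, and from \eqref{mass} otherwise. Lemma~\ref{L4} thus gives $\int|V_n\chi_0|^4\lesssim L^9\theta^2s/R$.

The set where some $\eta_i$ differs from $1$ has measure $\lesssim RL\sum_ir_i\lesssim RL^5s/K$. On $\{\eta\neq1\}$, the integral of $|V_n\chi_0|^2$ is negligible by \eqref{tail}. The Cauchy--Schwarz inequality then gives
$$\int_{\zeta\neq1}|V_n\chi_0|^2\lesssim L^7K^{-1/2}\theta s=L^{-13}\theta s.$$
We split $\langle\psi,\chi_0\rangle=\int V_n\psi\,\overline{V_n\chi_0}$ according to whether $\zeta=1$ or not. On $\{\zeta=1\}$, we may replace $\psi$ by $\chi$ with a negligible error. Using $\|\chi_0\|\leq\|\psi\|$ and \eqref{mass}, we get
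$$\mu(E\cap Q)\lesssim L^2(\theta s)^{1/2}\Big(\int h_Q\Big)^{1/2}+L^{-9/2}\theta s.$$
Summing over $Q$ with (Q1) gives $L^{-2}\lesssim L^2m^{1/2}+L^{-9/2}$. Hence $m\gtrsim L^{-8}$, and $(a)$ follows.

\smallskip
\emph{Step 3: proof of $(d)$.} By Lemma~\ref{transport}, $\partial_\varphi|V_n\chi|^2=\rho\dv X$ with $|X|=|V_n\chi|\,|V_n\chi_1|$, where $\chi_1=V_0^*(\rho^{-1}(\bar u-\bar w)\alpha)$. The coefficient of $\chi_1$ is bounded in modulus by $|\alpha|$, so \eqref{chi4} also holds for $\chi_1$. Therefore
$$\partial_\varphi h_Q=\rho\Big(\dv(\zeta X)+\rho^{-1}(\partial_\varphi\zeta)|V_n\chi|^2-\nabla\zeta\cdot X\Big).$$
By \eqref{zeta} and \eqref{chi4}, $h_Q$ satisfies the assumptions of Lemma~\ref{averaging} with $N^2\lesssim L^{45}\theta^2s/R$. These assumptions are preserved by averaging over rotations about $w_Q$, so they also hold for $U_Q=P_Qh_Q$.

Since $\omega$ is thick, there is a function $b$ with $0\leq b\leq\un_\omega$ whose mean on each square of the grid $\ell\mathbb Z^2$ is exactly $\gamma$. Fix a square $\Pi$ from (Q3). The grid squares that meet some $\AAA_Q$ with $Q\subset\Pi$ have total measure $\lesssim RLr_\Pi$. The points $w_Q$ are $s$-separated and there are $O(S^2)$ of them, so
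$$\sup_z\sum_Q(1+|z-w_Q|/\rho)^{-2}\lesssim L^3.$$
We apply Lemma~\ref{averaging} with $\beta=b-\gamma$ in each $\Pi$, and sum with the Cauchy--Schwarz inequality. By (Q1) and (Q3),
$$\Big|\int(b-\gamma)\sum_QU_Q\Big|\lesssim\Big(RL\sum_\Pi r_\Pi\Big)^{1/2}\big(L^3N^2\,\#\QQ\big)^{1/2}\lesssim\Big(\frac{L^{49}\theta}{\Theta}\Big)^{1/2}=L^{-21/2}.$$
In view of $(a)$, we conclude that
$$\sum_Q\int(P_Q\un_\omega)h_Q=\int_\omega\sum_QU_Q\geq\gamma m-O(L^{-21/2})\geq\frac\gamma2m.\qedhere$$
\end{proof}

\subsection{End of the proof of Proposition~\ref{local}}

Set $M=\theta/R$ and
$$\Omega_Q=\big\{z\in\AAA_Q:\ P_Q\un_\omega(z)\geq c_0/2,\ \ |V_n\psi_Q(z)|^2\geq L^{-12}M\big\}.$$
We first show that these sets are large. We have $|\AAA_Q|\lesssim RL^2s$, so $\sum_Q|\AAA_Q|\lesssim L^2/M$ by (Q1). In Lemma~\ref{pieces}$(d)$, the points where $P_Q\un_\omega<c_0/2$ contribute at most $c_0m/2$. By $(c)$, those where $|V_n\psi_Q|^2<L^{-12}M$ contribute $O(L^{-10})$. Hence $\sum_Q\int_{\Omega_Q}h_Q\gtrsim L^{-9}$. Since $\sum_Q\int h_Q^2\lesssim L^{140}M$, the Cauchy--Schwarz inequality yields
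\begin{equation}\label{large}
\sum_Q|\Omega_Q|\gtrsim L^{-158}/M.
\end{equation}

Next we bound the overlap of the annuli. Group the members of $\QQ$ according to the dyadic square of side $r_*$ that contains them. A given point lies in annuli from $O(L^4)$ groups, because either $r_*\geq S/2$, and there are $O(1)$ groups, or $r_*\geq R/(2L^2)$. If $Q\neq Q'$ are in the same group, then $r_*\geq2$, so that $\rho\leq R/L$ and $|w_Q-w_{Q'}|\leq R$. In this case,
$$|\AAA_Q\cap\AAA_{Q'}|\lesssim\frac{R\rho^2}{\rho+|w_Q-w_{Q'}|}.$$
We sum over dyadic distances and use (Q2). For each $Q$, the sum of $|\AAA_Q\cap\AAA_{Q'}|$ over its group is $\lesssim L^3JRs$. Consequently,
\begin{equation}\label{overlap}
\Big\|\sum_Q\un_{\AAA_Q}\Big\|_{L^2}^2\lesssim L^7JRs\,\#\QQ\leq L^{77}/M.
\end{equation}

Let $F=V_nf$. This function is real analytic and nonzero, so $\int_\omega|F|^2=e^{-\lambda}$ for some $\lambda\in[0,\infty)$. Define
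$$M'=L^{400}M,\qquad\Psi=\log^+\big(e^{\lambda\un_\omega}|F|^2/M'\big).$$
As $(\log^+t)^2\leq t$, we have $\int\Psi^2\leq2/M'$. The annulus $\AAA_Q$ is invariant under the rotations about $w_Q$. Thus \eqref{overlap} gives
$$\sum_Q\int_{\Omega_Q}P_Q\Psi\leq\int\Psi\sum_Q\un_{\AAA_Q}\lesssim L^{-161}/M.$$
Comparing with \eqref{large}, we find $Q\in\QQ$ and $z\in\Omega_Q$ with $P_Q\Psi(z)\leq1$. Finally, $\log(|F|^2/M')\leq\Psi-\lambda\un_\omega$, so \eqref{jensen} at this point gives
$$-412\log L\leq\log\frac{|V_n\psi_Q(z)|^2}{M'}\leq P_Q\Psi(z)-\lambda P_Q\un_\omega(z)\leq1-\frac{c_0\lambda}2.$$
Hence $\lambda\leq826\,c_0^{-1}\log L$. This proves Proposition~\ref{local}, and with it Proposition~\ref{smooth}.

\section{Proof of Theorem~\ref{periodic}}\label{s4}

We expand $\un_\omega=\sum_{\xi\in\Lambda}c_\xi e^{-2i\im(\xi\bar z)}$ in a Fourier series, where $\Lambda$ is a lattice, $c_0=d$ and $(c_\xi)\in\ell^2(\Lambda)$. In this section, implicit constants depend on $\Lambda$. We claim that
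\begin{equation}\label{zyg}
\sup_{n\geq0}\sum_{\xi\in\Lambda}l_n(\xi)^2<\infty.
\end{equation}
An annulus of width $1$ and radius $k$ contains $O(k+1)$ points of $\Lambda$. By \eqref{laguerre}, the range $0<|\xi|^2\leq\nu/2$ therefore contributes $\lesssim R^{-1}\sum_{0<|\xi|\leq2R}|\xi|^{-1}\lesssim1$. We cut the middle range into annuli of width $1$ at distance $i$ from the circle $|\xi|=\sqrt\nu$. It contributes
$$\lesssim\sum_{0\leq i\lesssim R}(R^{2/3}+Ri)^{-1/2}\lesssim1.$$
The last range also contributes $O(1)$, and \eqref{zyg} follows.

Let $F\in\LL_n$ have norm $1$. By \eqref{FT} and \eqref{zyg}, the periodization of $|F|^2$ is square integrable on a fundamental domain. Parseval's formula and \eqref{FT} then give
$$\Big|\int_\omega|F|^2-d\Big|\leq\sum_{\xi\in\Lambda\setminus\{0\}}|c_\xi|\,|l_n(\xi)|.$$
By \eqref{laguerre}, $l_n(\xi)\to0$ for each fixed $\xi\neq0$. With \eqref{zyg}, this shows that $|l_n|$ tends weakly to zero in $\ell^2(\Lambda\setminus\{0\})$. So the right-hand side tends to zero, which proves the first assertion and gives \eqref{ht} for large $n$. The set $\omega$ is thick, so \eqref{m1} covers the finitely many remaining levels. This proves Theorem~\ref{periodic}.

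\section{Appendix}

We collect here the three lemmas used in the proof of Lemma~\ref{pieces}.

\subsection{An $L^4$ estimate}

\begin{lemma}\label{L4}
Let $\alpha$ be supported in a disc of radius $\rho\in[2,R/4]$. Assume that $\int_{D(u,r)}|\alpha|^2\leq\Phi r$ for all $u\in\C$ and $r\geq1$. Then
$$\int|V_nV_0^*\alpha|^4\lesssim\frac{\Phi\,\|\alpha\|_{L^2}^2\log\rho}R.$$
\end{lemma}

\begin{proof}
Let $\chi=V_0^*\alpha$ and $g(\xi)=\langle W_\xi\chi,\chi\rangle$. Since $|\langle k_u,k_z\rangle|=e^{-|z-u|^2/2}$, we have
$$|V_0\chi(z)|^2\leq2\int|\alpha(u)|^2e^{-|z-u|^2/2}du.$$
It follows that $\mu_\chi(D(u,r))\lesssim\Phi\min(r,r^2)$ for all $r>0$. Also, $\mu_\chi(\C)\leq\|\alpha\|^2\leq\Phi\rho$. By \eqref{FT}, the integral to be estimated equals $\int|g|^2l_n^2$. By \eqref{laguerre}, $l_n(\xi)^2\lesssim(R|\xi|)^{-1}$ for $|\xi|\leq R$. We consider three regions.

\emph{The region $|\xi|\leq2$.} By \eqref{FT} with $n=0$, the Fourier transform of $\mu_\chi$ is $g(\xi)e^{-|\xi|^2/2}$. The Fourier formula for the Riesz energy gives
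$$\int_{|\xi|\leq2}\frac{|g(\xi)|^2}{|\xi|}d\xi\lesssim\iint\frac{d\mu_\chi(u)\,d\mu_\chi(u')}{|u-u'|}\lesssim\Phi\|\alpha\|^2\log\rho.$$

\emph{The region $2\leq|\xi|\leq4\rho$.} We use the classical identity (see \cite{CG})
$$\int e^{-t|\xi|^2}W_\xi\,d\xi=\frac2{2t+1}\,\Gamma_{\frac{2t-1}{2t+1}},\qquad t>0.$$
Indeed, the left-hand side commutes with rotations, and its diagonal entries are Laplace transforms of Laguerre polynomials. View $\chi\otimes\chi$ in the Fock space of $\C^2$, with the coordinates $z_\pm=(z_1\pm z_2)/\sqrt2$. Then $W_\xi\otimes W_{-\xi}$ acts as $W_{\sqrt2\xi}$ in the variable $z_-$. For $r\geq2$ and $q=(r^2-1)/(r^2+1)$, the operator $\int e^{-|\xi|^2/r^2}W_\xi\otimes W_{-\xi}\,d\xi$ thus acts as $(1+r^{-2})^{-1}\Gamma_{-q}\leq\Gamma_q$ in that variable. We test it on $\chi\otimes\chi$ and apply \eqref{wick}:
$$\int e^{-|\xi|^2/r^2}|g(\xi)|^2d\xi\leq2\iint e^{-|u-u'|^2/r^2}d\mu_\chi(u)\,d\mu_\chi(u')\lesssim\Phi r\|\alpha\|^2.$$
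Each of the $O(\log\rho)$ dyadic shells $|\xi|\sim r$ therefore contributes $\lesssim\Phi\|\alpha\|^2/R$.

\emph{The region $|\xi|\geq4\rho$.} Here $|g(\xi)|\leq\|\alpha\|_{L^1}^2e^{-|\xi|^2/8}\leq\rho^2\|\alpha\|^2e^{-|\xi|^2/8}$. Also $l_n(\xi)^2\lesssim|\xi|/R$, where we use $|l_n|\leq1$ for $|\xi|\geq R$. The contribution is $\lesssim\rho^4e^{-\rho^2}\|\alpha\|^4/R\lesssim\Phi\|\alpha\|^2/R$.
\end{proof}

\subsection{A transport identity}

\begin{lemma}\label{transport}
Let $\alpha\in L^2(\C)$ have compact support, and let $\partial_\varphi$ be the generator of the rotations about $w$. Set $F=V_nV_0^*\alpha$ and $F_1=V_nV_0^*((\bar u-\bar w)\alpha)$. Then $\partial_\varphi|F|^2$ is the divergence of a vector field of length $|F|\,|F_1|$.
\end{lemma}

\begin{proof}
After applying $W_{-w}$, we may assume that $w=0$. Let $\chi=V_0^*\alpha$. Since $k_u'=\bar uk_u$, we have $F_1=V_n(\chi')$. Formula \eqref{Vn} gives
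$$V_n(f')=(\partial_z+\bar z/2)V_nf,\qquad V_n(zf)=(z/2-\partial_{\bar z})V_nf.$$
Hence $V_n(z\chi')\overline F=|F_1|^2-\partial_{\bar z}(F_1\overline F)$. Differentiating \eqref{rot} along the unit circle at $q=1$, we obtain
$$\partial_\varphi|F|^2=2\operatorname{Re}\big(iV_n(z\chi')\overline F\big)=2\im\partial_{\bar z}(F_1\overline F)=\partial_{x_1}\im(F_1\overline F)+\partial_{x_2}\operatorname{Re}(F_1\overline F).\qedhere$$
\end{proof}

\subsection{An averaging lemma for annuli}

\begin{lemma}\label{averaging}
Let $1\leq\rho\leq R/6$ and $w_1,\dots,w_k\in\C$. Let $U_i$, $Y_i$ be functions and $X_i$ vector fields, all supported in $\{||z-w_i|-R|\leq3\rho\}$ and of $L^2$ norm at most $N$. Assume that
$$\partial_\varphi U_i=\rho\,(\dv X_i+Y_i),$$
where $\partial_\varphi$ generates the rotations about $w_i$. Let $|\beta|\leq1$ have mean zero on each square of the grid $\ell\mathbb Z^2$, and let $Z$ be a union of grid squares containing all these annuli. Then
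$$\Big|\int\beta\sum_iU_i\Big|\lesssim\big(|Z|\,\kappa\,kN^2\big)^{1/2},\qquad\kappa=\sup_z\sum_i(1+|z-w_i|/\rho)^{-2}.$$
\end{lemma}

\begin{proof}
In this proof we use the usual Fourier transform on $\R^2$, with polar coordinates $(r,\vartheta)$ in frequency. Let $\phi(r)=r/(1+r)$, $|\mathrm D|=\sqrt{-\Delta}$ and $U=\sum_iU_i$. In $\int(\beta\un_Z)U$, we split $U$ into its frequencies $r\geq1$ and $r<1$. We bound the first part by the Cauchy--Schwarz inequality, and the second by the Poincar\'e inequality on each grid square. This gives
\begin{equation}\label{poinc}
\Big|\int\beta U\Big|\lesssim|Z|^{1/2}\|\phi(|\mathrm D|)U\|_{L^2}.
\end{equation}

Fix $i$, translate $w_i$ to the origin, and let $v=\widehat{U_i}$. Define
$$v_\pm=\tfrac12e^{\mp iRr}\phi(r)\big(v\pm(iR)^{-1}\partial_rv\big),\qquad\text{so that}\qquad\phi v=e^{iRr}v_++e^{-iRr}v_-.$$
We claim that $\|v_\pm\|+\rho^{-1}\|\nabla v_\pm\|\lesssim N$, all norms being in $L^2$. The support condition gives
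$$\|v\|+R^{-1}\|\nabla v\|\lesssim N,\qquad\|(\Delta+R^2)v\|\lesssim R\rho N.$$
Since $\partial_\vartheta v$ is the Fourier transform of $\partial_\varphi U_i$, the equation and the support condition give
$$\|(1+r)^{-1}\partial_\vartheta v\|+R^{-1}\|(1+r)^{-1}\nabla\partial_\vartheta v\|\lesssim\rho N.$$
As $\phi(r)/r=(1+r)^{-1}$, these bounds control $v_\pm$ and $r^{-1}\partial_\vartheta v_\pm$. They also control the term of $\partial_rv_\pm$ that contains $\phi'$. The other term has modulus
$$\frac\phi{2R}|\partial_r^2v+R^2v|\leq\frac1R\Big(|(\Delta+R^2)v|+\frac{|\nabla v|}{1+r}+\frac{|\nabla\partial_\vartheta v|}{1+r}\Big),$$
and thus has norm $\lesssim\rho N$. The functions $v_\pm$ are locally Lipschitz, so the claim follows.

Translating back, we have found functions $U_i^\pm$ such that
$$\phi(|\mathrm D|)U_i=e^{iR|\mathrm D|}U_i^++e^{-iR|\mathrm D|}U_i^-,\qquad\big\|(1+|z-w_i|/\rho)U_i^\pm\big\|\lesssim N.$$
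The pointwise Cauchy--Schwarz inequality gives $\|\sum_iU_i^\pm\|^2\lesssim\kappa kN^2$. The operators $e^{\pm iR|\mathrm D|}$ are unitary and are the same for all the annuli. Hence $\|\phi(|\mathrm D|)U\|^2\lesssim\kappa kN^2$, and \eqref{poinc} concludes the proof.
\end{proof}

\end{document}
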